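# Optimal statistical signature of composite bosons at a single dark port

Claude

*Autonomous unpublished manuscript*

**Abstract.** Composite bosons (cobosons) made of two fermions deviate from ideal bosons in their counting statistics. Bouvrie, Tichy and Mølmer showed that mode splitting and postselection amplify this deviation. We determine the largest possible deviation in their lattice model and construct an interferometer that attains it. For $N$ cobosons in Fock states $|N_1\rangle,\dots,|N_k\rangle$, no apparatus that conserves the Schmidt modes and treats them alike departs from ideal statistics by more than $1-\chi_N/\prod_q\chi_{N_q}$, where $\chi_n$ is the normalization factor. For two sources, three tunneling pulses reach this bound without postselection, at a port that is exactly dark for ideal bosons. The click probability equals the weight of the state orthogonal to the Fock ladder that arises in splitting. At single-fermion purity $P$, of order $P^{-1/2}$ cobosons are necessary and sufficient to detect compositeness, even with inefficient detectors. With such detectors, the earlier interferometers need of order $P^{-2/3}$, up to a logarithm.

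## I. Introduction

Identical bosons bunch at a beam splitter, as Hong-Ou-Mandel (HOM) experiments show for photons [1] and atoms [2]. Atoms and molecules, however, are built from fermions, and the Pauli principle continues to act on their constituents [3]. For a *coboson* made of two fermions, the size of this effect is set by the entanglement of the pair, measured by the purity $P$ of either constituent [4–6]. Since $P$ can be as small as $10^{-12}$ [5], it matters how much of the effect an experiment can expose.

Tichy, Bouvrie and Mølmer [7] computed the HOM statistics of two coboson Fock states in a lattice model. The same authors [8] then showed that splitting a Fock state populates states orthogonal to the Fock ladder, and that a second beam splitter with postselection turns these into an amplified coincidence signal. Later work addressed nonlocal bunching [9], dimer condensates [10], scattering at a barrier [11] and quadrature measurements [12]. Optimal tests have been studied for the different problem of photon indistinguishability [13]. For cobosons, to our knowledge, it has remained open how far the amplification can go and which apparatus reaches the limit.

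In this article, we answer both questions in the model of Refs. [7,8]. We construct a *Pauli filter* that sends one particle to a dark port for each Schmidt mode shared by two sources. Its count reproduces the statistics of every other apparatus that does not resolve the Schmidt modes. With inefficient detectors, it needs polynomially fewer cobosons than either earlier setup.

The filter draws on known ideas. A Mach-Zehnder interferometer containing a conditional phase is a controlled swap [14]. Hard-core hopping yields such phases once the geometry is not a line [15,16], and exchange phases can be read out interferometrically [17]. The weights $w_p$ used below were introduced in Ref. [7].

Section II fixes the formalism, and Sec. III presents the filter. Section IV shows that it is optimal and extends it to many sources. Section V treats imperfections, and Sec. VI concludes. The longer proofs are in the appendices.

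## II. Coboson formalism and lattice model

A coboson in sublattice $q$ is created by

$$\hat c_q^\dagger=\sum_{j=1}^S\sqrt{\lambda_j}\,\hat d_{q,j}^\dagger,\qquad \hat d_{q,j}^\dagger=\hat a_{q,j}^\dagger\hat b_{q,j}^\dagger. \tag{1}$$

The Schmidt coefficients $\Lambda=\{\lambda_j\}$ sum to one, and $P=\sum_j\lambda_j^2$. The bifermions $\hat d^\dagger_{q,j}$ are hard-core bosons with occupations $\hat n_{q,j}\in\{0,1\}$. We take $S$ finite and at least equal to the total number $N$ of cobosons, allowing vanishing coefficients. The Fock states are

$$|n\rangle_q=\sum_{|A|=n}\sqrt{\pi_n(A)}\prod_{j\in A}\hat d^\dagger_{q,j}|0\rangle,\qquad \pi_n(A)=\frac{n!}{\chi_n}\prod_{j\in A}\lambda_j, \tag{2}$$

where $A$ runs over sets of Schmidt modes. The normalization factor $\chi_n$ is the probability that $n$ independent draws from $\Lambda$ are distinct. Hence $1\ge\chi_n\ge\chi_{n+1}$ and $\chi_n\ge1-\binom n2P$.

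Tunneling between two sublattices, combined with phase shifts, implements the beam-splitter pulse

$$\hat B_{qr}(\theta)=\exp\Big[\theta\sum_j\big(\hat d^\dagger_{r,j}\hat d_{q,j}-\hat d^\dagger_{q,j}\hat d_{r,j}\big)\Big]. \tag{3}$$

It rotates a lone bifermion between the two wells of mode $j$. It acts trivially when both wells are empty or both are full.

For the input $|N_1,N_2\rangle$, the probability that the sources share exactly $p$ Schmidt modes is [7]

$$w_p=\sum_{|A\cap B|=p}\pi_{N_1}(A)\,\pi_{N_2}(B),\qquad w_0=\frac{\chi_{N_1+N_2}}{\chi_{N_1}\chi_{N_2}}. \tag{4}$$

We measure the signature of an experiment with records $x$ by the total variation distance from the ideal bosonic statistics,

$$\mathcal D=\tfrac12\sum_x\big|\mathcal P(x)-\mathcal P_{\rm id}(x)\big|. \tag{5}$$

This is the largest change in the probability of any event, so it includes the cost of postselection.

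Two earlier signals serve as benchmarks. For the input $|N_1,0,1\rangle$, the counting statistics of Ref. [8] assign probability $N_12^{-N_1}$ to finding $N_1-1$ bifermions in the first output. Conditioned on this event, the second beam splitter gives a coincidence with probability

$$\frac{N_1+1}{2N_1}\Big(1-\frac{\chi_{N_1+1}}{\chi_{N_1}}\Big). \tag{6}$$

For $N_1=N_2$, the balanced beam splitter of Ref. [7] gives odd output counts exactly when $p$ is odd. With perfect counters, this signal already agrees with $1-w_0$ to leading order in $P$, but one missed particle changes the parity.

## III. Pauli filtering of composite bosons

### A. Filter dynamics

The sources occupy sublattices 1 and 2, and sublattice 3 is empty. We apply three pulses, one along each edge of the triangle,

$$\hat F=\hat B_{31}(\pi/4)\,\hat B_{21}(\pi/2)\,\hat B_{23}(\pi/4). \tag{7}$$

An optional fourth pulse returns the sources to their places and defines $\hat C=\hat B_{12}(\pi/2)\hat F$.

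Each Schmidt mode evolves separately. Let $|2)$, $|12)$, etc., denote the state of one mode with the listed sublattices occupied. The four pulses act successively as follows:

$$\begin{array}{c|c|c|c|c}
\text{input}&\hat B_{23}(\frac\pi4)&\hat B_{21}(\frac\pi2)&\hat B_{31}(\frac\pi4)&\hat B_{12}(\frac\pi2)\\ \hline
|1)&|1)&-|2)&-|2)&|1)\\
|2)&\frac{|2)+|3)}{\sqrt2}&\frac{|1)+|3)}{\sqrt2}&|1)&|2)\\
|3)&\frac{|3)-|2)}{\sqrt2}&\frac{|3)-|1)}{\sqrt2}&|3)&|3)\\
|12)&\frac{|12)+|13)}{\sqrt2}&\frac{|12)-|23)}{\sqrt2}&-|23)&|13)\\
|13)&\frac{|13)-|12)}{\sqrt2}&-\frac{|23)+|12)}{\sqrt2}&-|12)&-|12)\\
|23)&|23)&|13)&|13)&|23)
\end{array} \tag{8}$$

The empty and the completely filled states are unchanged.

Thus $\hat C$ is the identity on single particles, and therefore on any state of elementary bosons. For bifermions, it exchanges the occupations of sublattices 2 and 3 exactly when well $j$ of sublattice 1 is filled. The cause is the second pulse, which is Pauli-blocked in one arm of the interferometer and so reverses the relative sign of the arms.

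**Result 1.** *For any state of sublattices 1 and 2, counting sublattice 3 after $\hat F$ measures the input observable $\hat p=\sum_j\hat n_{1,j}\hat n_{2,j}$. The port is exactly dark for elementary bosons. For the input $|N_1,N_2\rangle$, it contains $p$ bifermions with probability $w_p$, so that*

$$\mathcal D=\mathcal P_{\rm click}=1-\frac{\chi_{N_1+N_2}}{\chi_{N_1}\chi_{N_2}}. \tag{9}$$

This follows from the rows $|1)$, $|2)$ and $|12)$ of Eq. (8).

For $N_2=1$, Eq. (9) exceeds the conditional probability (6) by the factor $2N_1/(N_1+1)$, and no run is discarded. The rate of signal events rises by $2^{N_1+1}/(N_1+1)$.

Three pulses are the minimum. Any two pulses can be arranged along a chain of sublattices. In a chain, the mean count of every port has its ideal bosonic value (Appendix C), so a dark port stays dark for cobosons.

### B. State after the filter

If the port stays dark, $\hat C$ leaves the normalized $p=0$ component of the input,

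$$|\Phi_0\rangle\propto\sum_{A\cap B=\emptyset}\ \prod_{i\in A}\sqrt{\lambda_i}\,\hat d^\dagger_{1,i}\prod_{j\in B}\sqrt{\lambda_j}\,\hat d^\dagger_{2,j}|0\rangle, \tag{10}$$

with $|A|=N_1$ and $|B|=N_2$. The same state results in Ref. [8] from splitting $|N_1+N_2\rangle$ and selecting the output numbers $N_1,N_2$. There it is decomposed as

$$|\Phi_0\rangle=\sqrt{w_0}\,|N_1,N_2\rangle+\sqrt{1-w_0}\,|N_1,N_2\rangle^\perp. \tag{11}$$

The click probability (9) is therefore exactly the weight of the component orthogonal to the Fock ladder.

The filter never clicks on $|\Phi_0\rangle$. By Eq. (11), $|N_1,N_2\rangle^\perp$ has weight $1-w_0$ in the sector $p=0$, so it produces a click with probability $w_0$. For weak compositeness, $w_0\approx1$, one run thus distinguishes the orthogonal state from the Fock state almost perfectly.

### C. Counting statistics

The dark-port count has a simple structure for every Schmidt distribution.

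**Result 2.** *There are numbers $\xi_i\in(0,1]$ such that*

$$G(z)\equiv\sum_pw_pz^p=\prod_i(1-\xi_i+\xi_iz). \tag{12}$$

*The mean count $\mu=\sum_i\xi_i$ obeys the sharp bounds*

$$\frac{N_1N_2P}{[1+(N_1-1)\sqrt P\,][1+(N_2-1)\sqrt P\,]}\le\mu\le N_1N_2P. \tag{13}$$

The proof is in Appendix A. For uniform $\Lambda$, the $w_p$ are hypergeometric and the factorization is classical [18].

The count is thus a sum of independent binary variables, and its variance never exceeds its mean. Super-Poissonian counts at fixed $N_1,N_2$ would falsify the coboson description of the sources for all $\Lambda$ at once.

Equation (12) also gives $1-e^{-\mu}\le1-w_0\le\mu$. For $N\sqrt P\ll1$, the signal is therefore $N_1N_2P$ to leading order, consistent with the bounds on $w_0$ stated in Ref. [7]. Dividing the cobosons equally gives $N^2P/4$, whereas Eq. (6) is linear in $N$.

## IV. Optimal signature of compositeness

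### A. Bound for arbitrary interferometers

Consider $k$ sources in the state $|N_1,\dots,N_k\rangle$, with $N=\sum_qN_q$. Let $\hat\nu_j=\sum_q\hat n_{q,j}$ be the total occupation of Schmidt mode $j$. We call an apparatus *blind* if each of its measurement operators $\hat E_x\ge0$ commutes with all $\hat\nu_j$ and with all permutations of the index $j$.

This class contains every combination of pulses, phase shifts, empty auxiliary sublattices, uniform losses, intermediate counting of whole sublattices, feedforward and postselection. It includes the HOM-like experiments of Refs. [7,8]. It excludes detectors that resolve individual wells.

The *collision profile* $\gamma$ is the unordered list of the nonzero $\nu_j$, and $w_\gamma$ denotes its probability. For two sources, $\gamma$ is equivalent to $p$. The collision-free profile, written $\gamma=0$, has all $\nu_j\le1$. Its statistics define $\mathcal P_{\rm id}$. For networks of beam splitters and counters, they coincide with those of elementary bosons (Appendix B).

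**Result 3.** *For every blind apparatus there are conditional probabilities $K(x|\gamma)$, independent of $\Lambda$, such that*

$$\mathcal P(x)=\sum_\gamma w_\gamma K(x|\gamma). \tag{14}$$

*Consequently,*

$$\mathcal D\le1-w_0=1-\frac{\chi_N}{\chi_{N_1}\cdots\chi_{N_k}}. \tag{15}$$

*For every $k$, a fixed network of pulses followed by counting measures $\gamma$ exactly and attains Eq. (15), for all $\Lambda$ simultaneously.*

Equations (14) and (15) are proved in Appendix B. For $k=2$, the network is the filter (7). The general network is constructed below.

By Eq. (14), any other blind experiment can be simulated by measuring $\gamma$ and then drawing $x$ from $K(x|\gamma)$. These networks are therefore optimal for every test and every estimation task on the given input.

The bound also limits the mechanism of Ref. [8]. For the input $|N_1,0,1\rangle$, no number of consecutive splitters and no choice of reflectivities can raise $\mathcal D$ above $1-\chi_{N_1+1}/\chi_{N_1}$.

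### B. Sorting many sources

Take $k$ layers of $k$ sublattices, labeled $(\ell,q)$, with the sources in layer 1 and the other layers empty. Perform the rounds $\ell=1,\dots,k-1$ in order. In round $\ell$, for $q=2,\dots,k$ in increasing order and for every $q'<q$, apply $\hat C$ with $(\ell,q')$, $(\ell,q)$ and $(\ell+1,q)$ in the roles of sublattices 1, 2 and 3.

By Eq. (8), each gate permutes occupation patterns up to signs, so it suffices to follow one pattern of one Schmidt mode. We claim that, when step $q$ begins, only the first of the originally occupied positions $q'<q$ is still occupied in layer $\ell$. This holds for $q=2$. If there is such a position, exactly one gate of step $q$ is active, and it moves any occupant of $(\ell,q)$ to the next layer. If there is none, nothing moves. The claim then holds for $q+1$.

Each round thus keeps one bifermion of each occupied mode and passes the rest on. At the end, layer $\ell$ contains

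$$Y_\ell=\#\{j:\nu_j\ge\ell\} \tag{16}$$

bifermions. These counts determine $\gamma$, which establishes the last statement of Result 3. The network uses $2k(k-1)^2$ pulses.

### C. Number of cobosons required

Suppose that at most $N$ cobosons are available. They may be grouped into Fock states and distributed over runs in any way, even adaptively. Let $\alpha$ be the probability that a blind test reports compositeness for ideal bosons, and $\beta$ the probability that it misses compositeness for cobosons. Appendix B shows that

$$\beta\ge(1-\alpha)\chi_N\ge(1-\alpha)\Big[1-\tbinom N2P\Big]. \tag{17}$$

At least of order $P^{-1/2}$ cobosons are therefore necessary.

The sorting network with $N$ single-coboson sources achieves $\alpha=0$ and $\beta=\chi_N$, which saturates the first inequality. The supremum of $\chi_N$ at fixed purity is known [6]. Hence the best miss probability that can be guaranteed at purity $P$ without false alarms is exactly

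$$\beta_{\rm opt}=(1-\sqrt P)^{N-1}\big[1+(N-1)\sqrt P\big]. \tag{18}$$

The three-pulse filter already has the optimal scaling. For $N_1=N_2=\lceil P^{-1/2}\rceil$, Eq. (13) gives $\mu\ge1/4$, so each run clicks with probability at least $1-e^{-1/4}>0.22$.

With single-coboson sources, the same counts also estimate the purity:

$$P_{\rm est}=\binom N2^{-1}\sum_\ell(\ell-1)Y_\ell,\qquad \frac{\operatorname{Var}P_{\rm est}}{P^2}\le\frac{2}{N(N-1)P}+\frac4{N\sqrt P}. \tag{19}$$

This estimator is unbiased. No unbiased estimator obtained from a blind apparatus on this input has a smaller variance (Appendix B).

## V. Imperfect detectors and pulses

### A. Detection efficiency

Let each bifermion be registered independently with probability $\eta$. The port remains dark for ideal bosons. By Eq. (12), it clicks for cobosons with probability

$$1-G(1-\eta)\ge1-e^{-\eta\mu}. \tag{20}$$

If each bifermion also survives the path to the filter only with probability $\eta'$, then $\eta$ is replaced by $\eta\eta'^2$. Losses thus cost a constant factor, and the detector need not resolve particle numbers.

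The earlier setups behave differently.

**Result 4.** *Let two Fock states enter a chain of otherwise empty sublattices, $m$ in total. Apply any preset sequence of phase shifts and pulses (3) between neighbors, and count all outputs with efficiency $\eta<1$. With $n=\min(N_1,N_2)\ge1$,*

$$\mathcal D\le11\sqrt{\frac m{1-\eta}}\;\frac{\log_2(2n)}{\sqrt n}\,N_1N_2P\le11\sqrt{\frac m{1-\eta}}\;N^{3/2}P\log_2N. \tag{21}$$

The proof is in Appendix C, and the constant is not optimized. The result covers Ref. [7] ($m=2$) and Ref. [8] ($m=3$), for all reflectivities and any postselection on the record.

Total variation is subadditive over independent runs, so the last bound also holds with $N$ the total number of cobosons in a series of runs. At fixed $m$ and $\eta<1$, a chain therefore needs at least of order

$$\frac{P^{-2/3}}{\log^{2/3}(1/P)} \tag{22}$$

cobosons. The filter needs of order $P^{-1/2}$. At that particle number, the signal of every such chain vanishes as $P\to0$, while the signal (20) stays finite.

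### B. Pulse errors

Cotunneling generally comes with an interaction between bifermions in the two coupled wells [11]. It multiplies a doubly occupied pair of wells by $e^{-i\kappa\theta}$ during a pulse of area $\theta>0$. The echo $\hat B_{rq}(\theta')\hat B_{qr}(\theta')$ is the identity on single particles and adds the phase $e^{-2i\kappa\theta'}$. For known $\kappa\ne0$, choosing $\kappa(\theta+2\theta')\in2\pi\mathbb Z$ restores Eq. (3) exactly. Such interactions also leave the apparatus blind, so Eq. (15) still applies.

Unknown errors leak single particles into the dark port. This background can be suppressed by a cascade. One stage consists of $\hat C$ on the sublattices $(1,2,3)$, followed by $\hat C$ on $(3,1,4)$. Its eight pulses map $|12)$ to $|34)$ and leave lone bifermions in place. The next stage takes sublattices 3 and 4 as inputs and two fresh sublattices as outputs.

Suppose that, on each Schmidt mode, every pulse is replaced by a number-conserving unitary on the same two wells, within $\epsilon$ of the ideal one in operator norm. Put $\delta=(8\epsilon)^2<1$. After $L$ stages, the last pair of sublattices is occupied with probability

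$$\mathcal P_{\rm click}\le N\delta^L\ \ \text{(no collision)},\qquad \mathcal P_{\rm click}\ge(1-\delta)^L(1-w_0)\ \ \text{(Fock input)}. \tag{23}$$

To see this, note that each stage is within $8\epsilon$ of its ideal action and that its input sublattices are never addressed again. A lone bifermion therefore reaches the last pair with probability at most $\delta^L$. Summing over the $N$ particles gives the first bound. The $\nu_j$ are conserved, and with probability $1-w_0$ some mode starts in $|12)$. That pair passes each stage with probability at least $1-\delta$, which gives the second bound.

A depth logarithmic in $1/P$ thus suffices. For example, take $P=10^{-12}$, $N_1=N_2=10^6$, $\delta=10^{-3}$ and $L=3$. The background is then at most $0.002$ and the signal at least $0.22$, for every Schmidt distribution.

## VI. Conclusion

In the lattice model of cobosons, a blind experiment can learn only how often the sources share Schmidt modes. Three pulses extract this information completely for two sources, and a sorting network does so for any number. The weight of the states orthogonal to the Fock ladder thereby becomes the click probability of one dark port, and no blind apparatus gives a larger signal. The resulting requirement of order $P^{-1/2}$ cobosons survives inefficient detection, which raises the requirement of the earlier interferometers to at least $P^{-2/3}$, up to a logarithm.

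Like Refs. [7,8], the analysis assumes that tunneling conserves the Schmidt index. This is natural for fermion pairs engineered in lattices, but it is an idealization for the internal structure of atoms. Errors that move particles between Schmidt modes are not covered by Eq. (23).

## Appendix A: Proof of the dark-port statistics

We prove Result 2, omitting modes with $\lambda_j=0$. Write $e_n=\chi_n/n!$ for the elementary symmetric polynomials in $\Lambda$.

**Factorization.** Call a polynomial *stable* if it does not vanish when all its variables lie in the open upper half-plane $\mathbb H$ [19]. Define

$$f(\mathbf x)=\sum_A\pi_{N_1}(A)\prod_{j\in A}x_j,\qquad g(\mathbf y)=\sum_B\pi_{N_2}(B)\prod_{j\in B}y_j. \tag{A1}$$

For $x_j\in\mathbb H$, the zeros of $t\mapsto\prod_j(t+\lambda_jx_j)$ lie in the open lower half-plane. By the Gauss-Lucas theorem, so do those of its nonconstant derivatives. One of these derivatives at $t=0$ is a positive multiple of $f$. Hence $f$ is stable, and so is $g$.

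Next, let $h$ be stable and of degree at most one in each variable. Then $(1-\partial_x\partial_y)h$ is stable for any two of its variables $x,y$. This is a case of the Lieb-Sokal lemma [20], and it can be seen directly. Fix all variables in $\mathbb H$ and expand

$$h(x+s,y+t)=h+sh_x+th_y+st\,h_{xy}. \tag{A2}$$

If $h_{xy}=0$, there is nothing to prove. Otherwise $h_x\ne0$: if $h_x$ vanished, a large $s\in i\mathbb R_+$ and the small $t=-h/(h_y+sh_{xy})$ would give a zero inside $\mathbb H$. Likewise $h_y\ne0$. Choose $s^2=h_y/h_x$ with $\operatorname{Im}s\ge0$, and $t=-1/s$, so that $\operatorname{Im}t\ge0$. Then Eq. (A2) equals $h-h_{xy}$, which is therefore nonzero.

It follows that $\prod_j(1-\partial_{x_j}\partial_{y_j})fg$ is stable. Setting all variables equal to $u$ and using homogeneity gives

$$\sum_T(-1)^{|T|}u^{N-2|T|}\Pr(T\subseteq A)\Pr(T\subseteq B)=u^N\,G(1-u^{-2}), \tag{A3}$$

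where $T$ runs over sets of modes. As $u$ ranges over $\mathbb H$, the argument $1-u^{-2}$ covers $\mathbb C\setminus(-\infty,1]$. All zeros of $G$ are thus real. They are nonpositive because $w_p\ge0$. Together with $G(1)=1$, this proves Eq. (12).

**Bounds on the mean.** The occupation probability of mode $j$ in $|n\rangle$ is $\rho_j^{(n)}=\lambda_je_{n-1}^{[j]}/e_n$, where $[j]$ denotes removal of $\lambda_j$. Since the sources are independent, $\mu=\sum_j\rho_j^{(N_1)}\rho_j^{(N_2)}$.

From $e_n=e_n^{[j]}+\lambda_je_{n-1}^{[j]}$ and $ne_n^{[j]}\le(1-\lambda_j)e_{n-1}^{[j]}$, we obtain

$$\rho_j^{(n)}\ge\frac{n\lambda_j}{1+(n-1)\lambda_j}\ge\frac{n\lambda_j}{1+(n-1)\sqrt P}. \tag{A4}$$

This gives the lower bound in Eq. (13).

For the upper bound, use

$$\rho_i^{(n)}-\rho_j^{(n)}=(\lambda_i-\lambda_j)\frac{e_{n-1}^{[ij]}}{e_n},\qquad \frac{\rho_i^{(n)}}{\lambda_i}-\frac{\rho_j^{(n)}}{\lambda_j}=(\lambda_j-\lambda_i)\frac{e_{n-2}^{[ij]}}{e_n}, \tag{A5}$$

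with $e_{-1}=0$. Thus $\rho_j^{(n)}$ increases with $\lambda_j$, while $\rho_j^{(n)}/\lambda_j$ decreases. Since $\sum_j\rho_j^{(n)}=n$, Chebyshev's sum inequality with weights $\lambda_j$ gives $\sum_j\rho_j^{(n)}v_j\le n\sum_j\lambda_jv_j$ whenever $v_j$ increases with $\lambda_j$. Applying this twice yields

$$\mu\le N_1\sum_j\lambda_j\rho_j^{(N_2)}\le N_1N_2P. \tag{A6}$$

Uniform distributions attain the upper bound. The lower bound is approached when one coefficient tends to $\sqrt P$ and all others tend to zero. ∎

## Appendix B: Proof of the optimality statements

By Eq. (2), the amplitude of an occupation pattern in $|N_1,\dots,N_k\rangle$ depends only on $\nu=(\nu_1,\dots,\nu_S)$. Let $\mathcal N_\nu$ be the number of patterns with the given $N_q$ and $\nu_j$, and let $|\phi_\nu\rangle$ be their normalized equal-weight superposition. Then

$$|N_1,\dots,N_k\rangle=\sum_\nu\sqrt{W_\nu}\,|\phi_\nu\rangle,\qquad W_\nu=\mathcal N_\nu\prod_j\lambda_j^{\nu_j}\prod_q\frac{N_q!}{\chi_{N_q}}. \tag{B1}$$

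The states $|\phi_\nu\rangle$ do not depend on $\Lambda$. A blind $\hat E_x$ has no matrix elements between different $\nu$. By permutation invariance, $K(x|\gamma)=\langle\phi_\nu|\hat E_x|\phi_\nu\rangle$ depends only on the profile of $\nu$. This proves Eq. (14).

For collision-free $\nu$, we have $\mathcal N_\nu=N!/\prod_qN_q!$. Summing $W_\nu$ over these $\nu$ gives $w_0=\chi_N/\prod_q\chi_{N_q}$. In this sector, the $N$ occupied modes label $N$ particles, on each of which the pulses act by the same single-particle unitary. Moreover, $|\phi_\nu\rangle$ is the symmetric state with occupations $N_q$. This is the first-quantized description of elementary bosons, as claimed in Sec. IV A.

Equation (14) now reads $\mathcal P=w_0\mathcal P_{\rm id}+(1-w_0)\mathcal P'$ for some probability distribution $\mathcal P'$. This implies Eq. (15), with equality when $\gamma$ is recorded.

**Adaptive experiments.** A complete record $x$ fixes the list of sources that were used. Its probability is the expectation value of a blind positive operator in the product of those Fock states. Applying Eq. (B1) to that operator, and using $\chi_{N_q}\le1$ and the monotonicity of $\chi_n$, gives

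$$\mathcal P(x)\ge\chi_N\,\mathcal P_{\rm id}(x). \tag{B2}$$

Summing over the records that are interpreted as ideal yields Eq. (17).

**Purity estimate.** For single-coboson sources, the occupied modes are $N$ independent draws from $\Lambda$. The sum $\sum_\ell(\ell-1)Y_\ell=\sum_j\binom{\nu_j}2$ counts the coinciding pairs of draws, so $P_{\rm est}$ is unbiased. Disjoint pairs are independent, and two pairs with one common draw have covariance $\sum_j\lambda_j^3-P^2$. Therefore

$$\operatorname{Var}P_{\rm est}=\frac{2(P-P^2)+4(N-2)\big(\sum_j\lambda_j^3-P^2\big)}{N(N-1)}. \tag{B3}$$

With $\sum_j\lambda_j^3\le P^{3/2}$, this gives Eq. (19).

Minimality follows by the standard completeness argument [21]. Averaging any unbiased estimator over $K(x|\gamma)$ gives an unbiased function of $\gamma$ with no larger variance. By Eq. (B1), the $w_\gamma$ are positive multiples of the monomial symmetric polynomials of degree $N$ in $\Lambda$, which are linearly independent. The unbiased function of $\gamma$ is thus unique and equals $P_{\rm est}$. ∎

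## Appendix C: Derivation of the bound for chains

Let $U$ be the single-particle unitary of the chain, with columns 1 and 2 belonging to the sources. Put $\tau_r=|U_{r1}|^2+|U_{r2}|^2$, so that $\tau_r\le1$ and $\sum_r\tau_r=2$. We write $\|\cdot\|$ for total variation distance.

**Decomposition.** Condition on a $\nu$ with $p$ doubly occupied modes. As in Appendix B, the singly occupied modes behave as elementary bosons in $|a,b\rangle$, with $a=N_1-p$ and $b=N_2-p$.

Each doubly occupied mode evolves independently of the rest. By the Jordan-Wigner transformation, its two bifermions move along the chain as free fermions. They end in two distinct ports and occupy port $r$ with probability $\tau_r$. The mean count in port $r$ is therefore $N_1|U_{r1}|^2+N_2|U_{r2}|^2$ for every $p$, as used in Sec. III A.

Let $\mathcal B_{a,b}$ be the law of the detected counts of the bosons, and $\Pi$ that of one pair. Given $p$, the record has the law

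$$\mathcal Q_p=\mathcal B_{N_1-p,N_2-p}*\Pi^{*p}, \tag{C1}$$

where $*$ denotes convolution. In particular, $\mathcal Q_0=\mathcal P_{\rm id}$.

**Effect of one extra particle.** The likelihood ratio of $\mathrm{Bin}(s,\eta)$ to $\mathrm{Bin}(s+1,\eta)$ at the value $x$ is $(s+1-x)/[(s+1)(1-\eta)]$. Under the second law, its variance is $\eta/[(s+1)(1-\eta)]$. The Cauchy-Schwarz inequality gives

$$\|\mathrm{Bin}(s,\eta)-\mathrm{Bin}(s+1,\eta)\|\le\frac c{\sqrt{s+1}},\qquad c=\frac1{2\sqrt{1-\eta}}. \tag{C2}$$

Take $1\le p\le n/2$ and set $n'=n-p\ge n/2\ge1$. For elementary bosons, uniform loss commutes with $U$. It can thus be applied at the inputs, where it thins $a$ and $b$ binomially. By Eq. (C2),

$$\|\mathcal B_{a,b}-\mathcal B_{a+1,b+1}\|\le2c/\sqrt{n'}. \tag{C3}$$

Next, apply the loss at the outputs. Let $X_r$ be the true boson count in port $r$. Conditioning on all $X_r$ and on the two ports of the pair, Eq. (C2) gives

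$$\|\mathcal B_{a,b}*\Pi-\mathcal B_{a,b}\|\le c\sum_r\tau_r\,\big\langle(X_r+1)^{-1/2}\big\rangle. \tag{C4}$$

**Small output counts are rare.** Fix a port with $\tau_r>0$, and write $t_q=t|U_{rq}|^2$. The operator $(1-t)^{X_r}$ is the second quantization of $1-t\,U^\dagger|r\rangle\langle r|U$. Its expectation value in $|a,b\rangle$ is

$$\big\langle(1-t)^{X_r}\big\rangle=\sum_i\binom ai t_1^i(1-t_1)^{a-i}\binom bi t_2^i(1-t_2)^{b-i}. \tag{C5}$$

This is the probability that two independent binomial variables coincide. For $0<t\le1/2$, one of them has variance $\sigma^2\ge n't\tau_r/4$. Its characteristic function is bounded in modulus by $e^{-2\sigma^2\vartheta^2/\pi^2}$ for $|\vartheta|\le\pi$. By Fourier inversion, none of its values has probability above $1/\sigma$. Hence Eq. (C5) is at most $2/\sqrt{n't\tau_r}$.

For an integer $s\ge1$, choose $t=1/(2s)$, so that $(1-t)^{s-1}\ge1/2$. Markov's inequality gives

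$$\Pr(X_r<s)\le4\sqrt{\frac{2s}{n'\tau_r}}. \tag{C6}$$

Each range $2^i\le X_r+1<2^{i+1}$ therefore contributes at most $8/\sqrt{n'\tau_r}$ to $\langle(X_r+1)^{-1/2}\rangle$. We use this for $0\le i<\lceil\log_2n'\rceil$. The remaining values contribute at most $1/\sqrt{n'}$. Thus

$$\big\langle(X_r+1)^{-1/2}\big\rangle\le\frac{9\log_2(2n')}{\sqrt{n'\tau_r}}. \tag{C7}$$

**Summation.** Convolution does not increase total variation. Combining Eqs. (C1), (C3), (C4) and (C7) with $\sum_r\sqrt{\tau_r}\le\sqrt{2m}$, we find

$$\|\mathcal Q_p-\mathcal Q_{p-1}\|\le c\,\big(2+9\sqrt{2m}\big)\frac{\log_2(2n')}{\sqrt{n'}}\le\Gamma,\qquad \Gamma=11\sqrt{\frac m{1-\eta}}\,\frac{\log_2(2n)}{\sqrt n}. \tag{C8}$$

Hence $\|\mathcal Q_p-\mathcal Q_0\|\le p\Gamma$ for $p\le n/2$. The same bound holds for $p>n/2$, because then $p\Gamma>1$. Averaging with the weights $w_p$ gives $\mathcal D\le\Gamma\mu$. Equation (13) now yields the first inequality in Eq. (21). The second follows from $2n\le N$ and $N_1N_2/\sqrt n\le N^{3/2}$. ∎

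## References

[1] C. K. Hong, Z. Y. Ou, and L. Mandel, Phys. Rev. Lett. **59**, 2044 (1987).

[2] R. Lopes *et al.*, Nature **520**, 66 (2015).

[3] M. Combescot, O. Betbeder-Matibet, and F. Dubin, Phys. Rep. **463**, 215 (2008).

[4] C. K. Law, Phys. Rev. A **71**, 034306 (2005).

[5] C. Chudzicki, O. Oke, and W. K. Wootters, Phys. Rev. Lett. **104**, 070402 (2010).

[6] M. C. Tichy, P. A. Bouvrie, and K. Mølmer, *Bosonic behavior of entangled fermions*, arXiv:1208.5985.

[7] M. C. Tichy, P. A. Bouvrie, and K. Mølmer, Phys. Rev. Lett. **109**, 260403 (2012), arXiv:1209.3610.

[8] P. A. Bouvrie, M. C. Tichy, and K. Mølmer, *Statistical signatures of states orthogonal to the Fock-state ladder of composite bosons*, arXiv:1609.04796.

[9] Z. Lasmar, D. Kaszlikowski, and P. Kurzyński, arXiv:1707.01168.

[10] S.-Y. Shiau, A. Chenu, and M. Combescot, arXiv:1710.10567.

[11] M. K. Njoya Mforifoum, A. Buchleitner, and G. Dufour, arXiv:2307.09222.

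[12] F. Figueiredo and I. Roditi, arXiv:2512.23867; I. Roditi, arXiv:2611.07776.

[13] M. Robbio, M. Oszmaniec, N. J. Cerf, E. Galvão, and L. Novo, arXiv:2609.37620.

[14] G. J. Milburn, Phys. Rev. Lett. **62**, 2124 (1989).

[15] J. Kempe and K. B. Whaley, Phys. Rev. A **65**, 052330 (2002); D. J. Brod and A. M. Childs, arXiv:1308.1463.

[16] G. Bai and I. Marvian, arXiv:2309.11051.

[17] C. F. Roos, A. Alberti, D. Meschede, P. Hauke, and H. Häffner, arXiv:1706.04231.

[18] V. A. Vatutin and V. G. Mikhailov, Theory Probab. Appl. **27**, 734 (1982).

[19] J. Borcea, P. Brändén, and T. M. Liggett, arXiv:0707.2340.

[20] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).

[21] P. R. Halmos, Ann. Math. Stat. **17**, 34 (1946).
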